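\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\KR}{{\mathbb R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\rf}[1]{(\ref{#1})}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{abs}[equation]{}

\begin{document}

\title[Pinching of restricted tangent bundles]{Pinching of restricted tangent bundles\\ and a theorem of Jahnke and Radloff}
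\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge 2$. Each holomorphic map $\nu: C\lra X$ from a compact Riemann surface gives $n$ rational numbers, the Harder--Narasimhan slopes $\mu_1\le\dots\le\mu_n$ of $\nu^*T_X$. They all vanish if $X$ is \emph{almost abelian}, that is, a finite \'etale quotient of an abelian variety. On a line in $\PN_n$ they are $1,\dots,1,2$. For $\lambda\ge1$ we call a bundle on $C$ \emph{$\lambda$--pinched} if all its slopes lie between $a$ and $\lambda a$ for some $a\in\KR$ of either sign. Thus $1$--pinched means semistable.

Answering a question of Biswas \cite{Bis}, Jahnke and Radloff \cite{JR} showed that $X$ is almost abelian if $\nu^*T_X$ is semistable for every $\nu$. Greb, Kebekus and Peternell \cite{GKP} extended this to klt varieties. Druel \cite{Dr} recently simplified the argument and treated compact K\"ahler klt spaces with projectively flat tangent bundle. All these results rest on projective flatness, which is no longer available once the slopes are allowed to differ. We show that the conclusion nevertheless holds for every pinching constant $\lambda<2$, in every dimension, and we classify the limiting case $\lambda=2$.

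\begin{theorem}\label{Main}
For a projective manifold $X$ of dimension $n\ge2$ the following are equivalent.
\begin{enumerate}
\item $\nu^*T_X$ is $2$--pinched for every $\nu: C\lra X$.
\item $X$ is $\PN_n$, or almost abelian, or a ball quotient, or has a finite \'etale cover which is an abelian group scheme $f: X'\lra Y$ over a curve of genus $\ge2$ with
\[2\deg f_*\Omega^1_{X'/Y}=(n-1)\deg K_Y.\]
\end{enumerate}
If there is a $\lambda<2$ such that every $\nu^*T_X$ is $\lambda$--pinched, then $X$ is almost abelian.
\end{theorem}

The manifolds in (2) are exactly the projective manifolds with a flat holomorphic projective structure (\cite{KO}, \cite{JR2}), though we do not use this. For the last assertion it is enough to control the slope of largest absolute value:

\begin{theorem}\label{Gap}
Let $X$ be a projective manifold of dimension $n\ge 2$. Assume there is a $t<\frac{2}{n+1}$ such that
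\[|\mu_i(\nu^*T_X)|\le t\,|\deg\nu^*T_X|\qquad\mbox{for all $\nu: C\lra X$ and all $i$.}\]
Then $X$ is almost abelian.
\end{theorem}

The theorem of \cite{JR} is the case $\lambda=1$, or $t=\frac1n$. The bound $\frac2{n+1}$ is optimal in every dimension, even among minimal manifolds, since ball quotients satisfy the inequality for $t=\frac{2}{n+1}$. Whether that inequality alone already implies (2) of \rf{Main} is left open.

One input is so far a preprint, namely the abundance theorem \cite{OAI}, stated in \rf{Abund}. It enters only when $n\ge4$ and $K_X$ is nef but neither big nor numerically trivial. Without it, both theorems are proved here under the assumption that $K_X$ is semiample in that case; see also \rf{Simp}.

The proof goes as follows. Rational curves are handled by Mori's theory \rf{RatCurve}, so we may assume that $K_X$ and the twisted bundle $W=T_X\tw{\frac{2}{n+1}K_X}$ are nef. The constant comes from the identity
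\[W\otimes\det W=\Omega_X^{n-1}.\]
A vanishing theorem of Bogomolov--Sommese type for bundles of the form $W\otimes\det W$ \rf{Van} then limits the positivity of $W$.

If $K_X$ is ample, it shows that the top Segre class of $W$ vanishes \rf{NotBig}. In the $2$--pinched case this propagates to a whole hyperplane of divisor classes on the flag bundle, and equality in Yau's inequality follows \rf{Ball}. If $K_X$ is not big, we dominate $X$ by an abelian group scheme \rf{Cover}. There we apply the vanishing theorem to the base and an Arakelov inequality \rf{Arak} to the fibers. The use of Arakelov inequalities at this point follows \cite{JR}.

\section{Preliminaries}

We collect the known results that will be used. Subvarieties are closed and irreducible, and $\PN(E)$ is the space of one dimensional quotients of $E$. Pull backs of divisor classes are often suppressed.

\begin{abs}\label{Nef}{\bf Slopes and nefness.} (\cite{Laz}, Chapter 6.) The slopes of a bundle on a curve are counted with the ranks of the Harder--Narasimhan quotients as multiplicities. We write $\mu_{\min}$, $\mu_{\max}$ and $\mu$ for the smallest, the largest and the average slope. A finite cover multiplies all slopes by its degree. Both $\mu_{\min}$ and $\mu_{\max}$ are additive in tensor products.

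Let $E$ be a bundle and $D$ a $\KQ$--divisor on a projective manifold. Then $E\tw D$ is called \emph{nef} if $\sO_{\PN(E)}(1)+D$ is nef. This holds if and only if
\[\mu_{\min}(\nu^*E)+\deg\nu^*D\ge0\qquad\mbox{for every }\nu.\]
If $E^*$ is nef, a nonzero section of $E$ has no zeros. If $E$ and $E^*$ are both nef, the real Chern classes of $E$ vanish (\cite{DPS}, 1.16 and 1.19).

For a nef class $L$ on a projective variety $Z$, the \emph{numerical dimension} $\nd(L)$ is the largest $k$ with $L^k.H^{\dim Z-k}>0$, where $H$ is ample.
\end{abs}

\begin{abs}\label{Mori}{\bf Rational curves.} Assume $K_X$ is not nef. Then there is a map $\nu:\PN_1\lra X$ with $0<\deg\nu^*T_X\le n+1$. If in addition $T_X$ is ample on every rational curve, then $X\simeq\PN_n$ (\cite{Mo}; \cite{MP}, I, 4.2).

Let $V$ be a regular integral noetherian scheme and $V'\lra V$ a proper morphism whose geometric fibers contain no rational curve. Then every rational section extends to a section (\cite{GLL}, 6.2).
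\end{abs}

\begin{abs}\label{Yau}{\bf K\"ahler--Einstein metrics.} (\cite{Yau}, \cite{Kob}.) If $c_1(X)$ and $c_2(X)$ vanish in real cohomology, then $X$ is almost abelian. Now let $K_X$ be ample. Then $\Omega^1_X$ is $K_X$--semistable. By the theorem of Mehta and Ramanathan it stays semistable on a general complete intersection curve of divisors in $|mK_X|$, $m\gg0$. If moreover $2(n+1)c_2(X).K_X^{n-2}=nK_X^n$, then $X$ is a \emph{ball quotient}, i.e., its universal cover is the unit ball.
\end{abs}

\begin{abs}\label{Abund}{\bf Abundance.} If $K_X$ is nef, then it is semiample \cite{OAI}. This is classical for $n\le3$, for $K_X$ big, and for $K_X\equiv0$.

If $\Omega_X^1$ is nef and $K_X$ is semiample, then a finite \'etale cover of $X$ is an abelian group scheme over a projective manifold with ample canonical bundle (\cite{Ho}, 1.2). The base or the fibers may be points.
\end{abs}

\begin{abs}\label{AN}{\bf Vanishing theorems.} Let $Z$ be a projective manifold, $\Delta=\sum\Delta_j$ a simple normal crossing divisor and $N$ a line bundle. If $N+\sum a_j\Delta_j$ is ample for some $a_j\in[0,1]$, then
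\[H^q(Z,\Omega^p_Z(\log\Delta)\otimes N)=0\qquad\mbox{for }p+q>\dim Z\]
(\cite{HLWY}, 1.1). We also need Bogomolov's lemma \cite{Bog}: on a smooth projective surface, a big line bundle has no nonzero map to $\Omega^1$.
\end{abs}

\begin{abs}\label{DB}{\bf Du Bois complexes.} (\cite{DB}; \cite{PS}, Section 7.3.) Fix a projective manifold $P$ and a line bundle $L$ on it. For reduced closed subschemes $Z'\subset Z\subset P$ let $\underline\Omega^p_{Z,Z'}$ be the cone of $\underline\Omega^p_Z\lra\underline\Omega^p_{Z'}$, shifted by $-1$. Put
\[\mathcal H^i(Z,Z')=\bigoplus_{p+q=i}\mathbb H^q(Z,\underline\Omega^p_{Z,Z'}\otimes L).\]
We use only two properties.
\begin{enumerate}
\item For $Z''\subset Z'\subset Z$ there is an exact sequence
\[\mathcal H^i(Z,Z')\lra\mathcal H^i(Z,Z'')\lra\mathcal H^i(Z',Z'').\]
\item Let $\tilde Z$ be smooth and projective and let $\sigma:\tilde Z\lra Z$ be an isomorphism over $Z\setminus Z'$. If $\Delta=\sigma^{-1}(Z')$ is a simple normal crossing divisor, then
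\[\mathcal H^i(Z,Z')=\bigoplus_{p+q=i}H^q(\tilde Z,\Omega^p_{\tilde Z}(\log\Delta)(-\Delta)\otimes\sigma^*L).\]
\end{enumerate}
\end{abs}

\section{Condition $(*)_t$ and first consequences}

For rational $t>0$ consider
\begin{quote}
\emph{Condition $(*)_t$.} $X$ is a projective manifold of dimension $n\ge2$, and $|\mu_i(\nu^*T_X)|\le t\,|\deg\nu^*T_X|$ for all $\nu: C\lra X$ and all $i$.
\end{quote}
We say that $X$ is \emph{$\lambda$--pinched} if every $\nu^*T_X$ is. By \rf{Nef}, each of these conditions holds on $X$ if and only if it holds on a finite \'etale cover.

The slopes of a $\lambda$--pinched bundle have the same sign. If $m$ is their largest absolute value, then $|\deg|\ge m+(n-1)m/\lambda$. So for rational $\lambda$
\begin{equation}\label{lt}
X\mbox{ is $\lambda$--pinched}\quad\Longrightarrow\quad X\mbox{ satisfies $(*)_t$ with }t=\frac{\lambda}{\lambda+n-1}.
\end{equation}
Here $t=\frac2{n+1}$ for $\lambda=2$, and $t<\frac2{n+1}$ for $\lambda<2$.

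\begin{example}\label{Ex}
The manifolds in \rf{Main} (2) are $2$--pinched.

1.) On an almost abelian manifold all slopes are zero.

2.) On $\PN_n$ the bundles $T_{\PN_n}(-1)$ and $\Omega^1_{\PN_n}(2)$ are globally generated. Hence the slopes lie in $[a,2a]$ for $a=\deg\nu^*\sO(1)$.

3.) The curvature tensor of a ball quotient is
\[R(v,\bar v,w,\bar w)=-c\,(|v|^2|w|^2+|\langle v,w\rangle|^2),\qquad c>0,\]
with Ricci curvature $-(n+1)c|v|^2$. Put $M=\frac{K_X}{n+1}$. Then $\Omega_X^1\tw{-M}$ and $T_X\tw{2M}$ are Griffiths semipositive, hence nef. The slopes of $\nu^*\Omega^1_X$ lie in $[a,2a]$ for $a=\deg\nu^*M$.

4.) Let $f: X'\lra Y$ be an abelian group scheme as in \rf{Main} (2) and $E=f_*\Omega^1_{X'/Y}$. Then $\mu(E)=\frac12\deg K_Y$, and $E$ is semistable by \rf{Arak} below. Since $\Omega^1_{X'}$ is an extension of $f^*E$ by $f^*K_Y$, its slopes lie in $[a,2a]$ for $a=\frac12\deg\nu^*f^*K_Y$. Families of this kind exist over quaternionic Shimura curves \cite{JR2}.
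\end{example}

\begin{proposition}\label{RatCurve}
Assume that $X$ satisfies $(*)_t$ with $t<\frac2{n+1}$, or that $X\not\simeq\PN_n$ is $2$--pinched and $t=\frac2{n+1}$. Then
\begin{enumerate}
\item $K_X$ and $T_X\tw{tK_X}$ are nef, and in the second case $\Omega_X^1$ is nef;
\item if $K_X\equiv0$, then $X$ is almost abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\nu:\PN_1\lra X$ is not constant, then $\sO(2)\subset\nu^*T_X$, so $\mu_{\max}(\nu^*T_X)\ge2$. Suppose $K_X$ is not nef. In the first case the curve from \rf{Mori} gives $2\le t(n+1)$, which is false. In the second case all slopes on a rational curve are $\ge1$, so $X\simeq\PN_n$ by \rf{Mori}, which was excluded.

Hence $K_X$ is nef, and the rest of (1) follows from \rf{Nef}. If $K_X\equiv0$, all slopes vanish. Then $T_X$ and $\Omega^1_X$ are nef, the Chern classes vanish, and \rf{Yau} applies.
\end{proof}

\section{A vanishing theorem}

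Let $L$ be a nef line bundle on a projective manifold $P$. We call a subvariety $Z\subset P$ \emph{degenerate} if
\[\nd(L|_Z)\le\dim Z-2.\]
Let $\Sigma$ be the union of all degenerate subvarieties. The aim of this section is:

\begin{theorem}\label{Van}
Let $S$ be a projective manifold, $N$ a bundle of rank $r>0$ and $Q$ a line bundle on $S$. On $\pi: P=\PN(N)\lra S$ put
\[L=\sO_P(r+1)\otimes\pi^*(Q\otimes\det N^*).\]
Assume that $L$ is nef and big and that no degenerate subvariety dominates $S$. Then $\Hom(N\otimes Q,\Omega^p_S)=0$ for $p<\dim S$.
\end{theorem}

For ample $L$ this is among the vanishing theorems stated by Liu, Sun and Yang \cite{LSY}, whose approach is by curvature; we do not use it. We need the nef and big case, where Akizuki--Nakano vanishing fails in general. The substitute is \rf{Log}. It is modelled on the known vanishing for semiample bundles with small fibers, and the induction by hyperplane sections is standard (compare \cite{EV}). For related statements on nef bundles see \cite{Wu} and \cite{NV}.

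\begin{lemma}\label{Closed}
$\Sigma$ is a finite union of degenerate subvarieties.
\end{lemma}

\begin{proof}
Let $V$ be an irreducible component of the closure of $\Sigma$. We have to show that $V$ is degenerate. The degenerate subvarieties $Z\subset V$ have dimension $\ge 2$, and their union is dense in $V$. Embed $P$ in a projective space and let $I=\{(x,H)\mid x\in V\cap H\}$, where $H$ runs through the hyperplanes. This is a projective bundle over $V$. So the preimages $I_Z\subset I$ of these $Z$ are irreducible and have dense union.

Now let $H$ be the geometric generic hyperplane. For degenerate $Z$ we have $L^{\dim Z-1}.H.Z=0$, so $L$ is not big on $Z\cap H$. If $V$ is not degenerate, then $L$ is big on $V\cap H$. By Kodaira's lemma it is then big on every subvariety not contained in a certain proper closed subset of $V\cap H$. That subset contains every $Z\cap H$. Hence all $I_Z$ lie in one proper closed subset of $I$, a contradiction.
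\end{proof}

\begin{proposition}\label{Log}
Let $Z'\subset Z\subset P$ be closed subsets with $Z\cap\Sigma\subset Z'$. In the notation of \rf{DB}:
\begin{itemize}
\item[$(A_m)$] If $\dim(Z\setminus Z')\le m$, then $\mathcal H^i(Z,Z')=0$ for $i>m+1$.
\item[$(B_m)$] If $Z$ is irreducible of dimension $m$ and $L|_Z$ is big, then $\mathcal H^i(Z,Z')=0$ for $i>m$.
\end{itemize}
\end{proposition}

\begin{proof}
For $m=0$ both claims follow from \rf{DB} (2). Let $m\ge1$ and assume $(A_{m-1})$ and $(B_{m-1})$.

Let $Z'\subset Z_1\subset Z$ with $\dim(Z_1\setminus Z')<m$. By $(A_{m-1})$ and \rf{DB} (1), the map $\mathcal H^i(Z,Z_1)\lra\mathcal H^i(Z,Z')$ is onto for $i>m$. So we are free to enlarge $Z'$ by sets of dimension $<m$, and we may assume that $Z\setminus Z'$ is smooth of pure dimension $m$. By \rf{DB} (2) its components can be treated separately. Thus $Z$ is irreducible and $Z'\ne Z$.

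Let $\sigma:\tilde Z\lra Z$ be a resolution as in \rf{DB} (2), obtained by blowing up centers over $Z'$, and put $L'=\sigma^*L\otimes\sO(-\Delta)$.

\emph{Proof of $(B_m)$.} A multiple of $L|_Z$ is the sum of an ample and an effective Cartier divisor. Before choosing $\sigma$, enlarge $Z'$ so that it contains the effective one. There is an effective divisor $F$ supported in $\Delta$ such that $-F$ is $\sigma$--ample. Hence $\sigma^*L-\sum b_j\Delta_j$ is ample for suitable $b_j\ge0$. As $\sigma^*L$ is nef, we can scale the $b_j$ down to be $<1$. Then $L'+\sum(1-b_j)\Delta_j$ is ample, and \rf{AN} gives the claim.

\emph{Proof of $(A_m)$.} For $m=1$ this holds for dimension reasons, so let $m\ge2$. Let $H\subset\tilde Z$ be a general very ample divisor. Since $Z\not\subset\Sigma$, we have $\nd(L|_Z)\ge m-1$. Thus $L$ is big on $Z_H=\sigma(H)$. Consider the residue sequence
\[0\to\Omega^p_{\tilde Z}(\log\Delta)\to\Omega^p_{\tilde Z}(\log(\Delta+H))\to\Omega^{p-1}_H(\log\Delta|_H)\to0,\]
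tensored with $L'$, and let $p+q=i>m+1$. The group $H^q$ of the middle term vanishes by \rf{AN}, because $L'+\Delta+H=\sigma^*L+H$ is ample. The group $H^{q-1}$ of the right term is a summand of $\mathcal H^{i-2}(Z_H,Z_H\cap Z')$, which vanishes by $(B_{m-1})$. So $H^q$ of the left term is zero.
\end{proof}

\begin{proof}[Proof of \rf{Van}]
By \rf{Closed}, $\pi(\Sigma)$ is a proper closed subset of $S$. Choose a modification $\tilde S\lra S$ from a projective manifold, an isomorphism outside $\pi(\Sigma)$, such that the preimage $\Gamma$ of $\pi(\Sigma)$ is a simple normal crossing divisor. Pull everything back to $\tilde S$, write $\pi:\tilde P\lra\tilde S$ for the new projective bundle, and put $\Delta=\pi^{-1}(\Gamma)$.

Let $p<\dim S$, so that $p+r-1<\dim P$. Apply $(B_{\dim P})$ to the pair $(P,\pi^{-1}\pi(\Sigma))$. By Serre duality
\[H^{r-1}(\tilde P,\Omega^p_{\tilde P}(\log\Delta)\otimes L^{-1})=0.\]
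Consider the inclusion
\[\mathcal F'=\pi^*\Omega^p_{\tilde S}(\log\Gamma)\otimes L^{-1}\ \subset\ \mathcal F=\Omega^p_{\tilde P}(\log\Delta)\otimes L^{-1}\]
and the commutative diagram
\[\begin{CD}
H^{r-1}(\tilde P,\mathcal F') @>>> H^{r-1}(\tilde P,\mathcal F)=0\\
@VVV @VVV\\
H^0(\tilde S,R^{r-1}\pi_*\mathcal F') @>>> H^0(\tilde S,R^{r-1}\pi_*\mathcal F).
\end{CD}\]
The left map is bijective, since $R^j\pi_*L^{-1}=0$ for $j\ne r-1$. Over small open subsets of $\tilde S$ the space $\tilde P$ is a product, and there $\mathcal F'$ is a direct summand of $\mathcal F$. So the lower map is injective. It follows that the lower left group is zero.

We have $K_{\tilde P/\tilde S}\otimes L=\sO(1)\otimes\pi^*Q$, so $R^{r-1}\pi_*L^{-1}=(N\otimes Q)^*$ by relative duality. The lower left group is therefore $\Hom(N\otimes Q,\Omega^p_{\tilde S}(\log\Gamma))$, and this contains $\Hom(N\otimes Q,\Omega^p_S)$.
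\end{proof}

\begin{corollary}\label{Cor}
Let $S$ be a projective manifold of dimension $d\ge1$. Let $G$ be a bundle of rank $d$ with a generically injective map $G\lra\Omega^1_S$. On $P=\PN(G^*)$ let $\xi=\sO_P(1)$ and $L=(d+1)\xi+2\det G$.
\begin{enumerate}
\item If $L$ is nef and no degenerate subvariety dominates $S$, then $L$ is not big.
\item If $G^*\tw D$ is nef for a $\KQ$--divisor $D$, then $B=2\det G-(d+1)D$ cannot be both nef and big.
\end{enumerate}
\end{corollary}

\begin{proof}
1.) Apply \rf{Van} with $N=G^*$ and $Q=\det G$. The bundle $N\otimes Q=\bigwedge^{d-1}G$ has a nonzero map to $\Omega^{d-1}_S$.

2.) Suppose $B$ is nef and big. Then $L=(d+1)(\xi+D)+B$ is a sum of two nef classes, and the first one is ample on the fibers. For a subvariety $Z$ of dimension $m$ dominating $S$ we get
\[L^m.Z\ge(\xi+D)^{m-d}.B^d.Z>0.\]
So no such $Z$ is degenerate, and $L$ is big. This contradicts 1.).
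\end{proof}

\section{Ample case}

In this section $K_X$ is ample and $n\ge2$. We prove:

\begin{theorem}\label{Ball}
If $X$ is $2$--pinched and $K_X$ is ample, then $X$ is a ball quotient.
\end{theorem}

Let $\pi: P=\PN(T_X)\lra X$ and $\xi=\sO_P(1)$. Put
\[M=\frac{K_X}{n+1},\qquad\zeta=\xi+2M.\]
In the situation of \rf{Ball} the class $\zeta$ is nef by \rf{RatCurve}. The next proof applies Bogomolov's lemma to surfaces in $P$, an idea taken from Miyaoka's proof of $c_1^2\le3c_2$ \cite{Miy}.

\begin{proposition}\label{NotBig}
If $\zeta$ is nef, then $\zeta^{2n-1}=0$ and $\zeta^{2n-2}.M>0$.
\end{proposition}

\begin{proof}
For $G=\Omega^1_X$ the line bundle of \rf{Cor} is $L=(n+1)\zeta$. For rational $\varepsilon>0$ the class $\omega=\zeta+\varepsilon M$ is ample, because $\zeta$ is nef and $\pi$--ample and $M$ is ample on $X$.

\emph{Claim.} No degenerate subvariety dominates $X$.

Suppose $Z$ is one. Let $m=\dim Z$ and $k=\nd(\zeta|_Z)\le m-2$. The numbers $d_j=\zeta^j.M^{m-j}.Z$ are nonnegative. As $\zeta+M$ is ample, $d_j=0$ for $j>k$ and $d_k>0$. Using $-\xi=2M-\zeta$ we find
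\begin{align*}
(-\xi)^2.\omega^{m-2}.Z&=4\tbinom{m-2}{k}d_k\,\varepsilon^{m-2-k}+O(\varepsilon^{m-1-k}),\\
(-\xi).\omega^{m-1}.Z&=2\tbinom{m-1}{k}d_k\,\varepsilon^{m-1-k}+O(\varepsilon^{m-k}).
\end{align*}
Fix $\varepsilon$ so small that both are positive. Cut $Z$ by $m-2$ general members of a very ample multiple of $\omega$, and let $V$ be a resolution of the resulting surface. On $V$ the class $-\xi$ has positive square and positive degree against the nef class $\omega$. So it is big.

Since $Z$ dominates $X$, the composition $\sO_P(-1)\lra\pi^*\Omega^1_X\lra\Omega^1_Z$ is nonzero at a general point of $Z$. The tangent planes of our surfaces are general, so it induces a nonzero map $\sO_P(-1)|_V\lra\Omega^1_V$. This contradicts Bogomolov's lemma \rf{AN} and proves the claim.

Now \rf{Cor} (1) gives $\zeta^{2n-1}=0$. The claim also shows that $P$ itself is not degenerate. Hence $\zeta^{2n-2}.M=\zeta^{2n-2}.(\zeta+M)>0$.
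\end{proof}

We recall the push forward formula for flag bundles. Let $E$ have rank $k$, let $q$ be the projection of its bundle of complete flags $0=E_0\subset\dots\subset E_k=E$, and put $x_i=c_1(E_{k+1-i}/E_{k-i})$. Then $q_*$ sends a polynomial in the $x_i$ to its antisymmetrization divided by $V(x)=\prod_{i<j}(x_i-x_j)$ (see \cite{FP}). For $a\in\KQ^k$ the Cauchy--Binet formula gives
\begin{equation}\label{Gysin}
q_*\exp\Big(\sum_i a_ix_i\Big)=\frac{\det(\exp(a_ix_j))}{V(x)}=V(a)\sum_{\alpha}\frac{s_\alpha(a)\,s_\alpha(x)}{\prod_i(\alpha_i+k-i)!}.
\end{equation}
Here $\alpha$ runs through the partitions with at most $k$ parts, and $s_\alpha$ is the Schur polynomial.

\begin{proof}[Proof of \rf{Ball}]
Let $F$ be the complete flag bundle of $\Omega^1_X$, with classes $x_1,\dots,x_n$ as above. Put $L_a=\sum a_ix_i$ and $|a|=\sum a_i$. Sending a flag to its line defines $\rho: F\lra P$. This is the flag bundle of $\pi^*\Omega^1_X/\sO_P(-1)$, of relative dimension $e=\binom{n-1}2$. We have $x_n=-\xi$ and $x_1+\dots+x_{n-1}=K_X+\xi$. Consider $a\in\KQ^n$ with
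\begin{equation}\label{Wall}
a_1>\dots>a_{n-1}>0,\qquad a_1+\dots+a_{n-1}=2,\qquad a_n=-1.
\end{equation}

\emph{Step 1. $L_a$ is nef.} A curve $C\lra F$ gives a flag in $\nu^*\Omega^1_X$. Let $\mu_{\min}$ and $\mu_{\max}$ refer to this bundle. It is nef and $2$--pinched, so $\mu_{\max}\le2\mu_{\min}$. The number $(x_1+\dots+x_j).C$ is the degree of a quotient of rank $j$, hence at least $j\mu_{\min}$. The number $x_n.C$ is the degree of a line subbundle, hence at most $\mu_{\max}$. Summation by parts gives $L_a.C\ge2\mu_{\min}-\mu_{\max}\ge0$.

\emph{Step 2. $L_a$ is not big.} By \rf{Gysin} for $k=n-1$, the number $c=\rho_*L_a^e$ is positive, and
\[\rho_*L_a^{e+1}=(e+1)\,c\,\Big(\frac2{n-1}(K_X+\xi)+\xi\Big)=(e+1)\,c\,\frac{n+1}{n-1}\,\zeta.\]
So \rf{NotBig} gives $L_a^{e+1}.\zeta^{2n-2}=0$ and $L_a^e.\zeta^{2n-2}.M>0$. If $L_a$ were big, then $L_a-\delta M$ would be effective for some rational $\delta>0$. But its intersection with the product of nef classes $L_a^e.\zeta^{2n-2}$ is negative, which is impossible.

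\emph{Step 3. Chern numbers.} Write \rf{Gysin} for $F\lra X$ as $V(a)\Psi(a)$, where $\Psi(a)\in H^*(X,\KQ)$. Then $\Phi(a)=\int_X\Psi(a)$ is a symmetric homogeneous polynomial of degree $n$ in $a$, and
\[L_a^{\dim F}=(\dim F)!\,V(a)\,\Phi(a).\]
By Steps 1 and 2, $\Phi$ vanishes on the set \rf{Wall}. The cone over this set is Zariski dense in the hyperplane $|a|+a_n=0$. By symmetry $\Phi$ is divisible by each of the $n$ forms $|a|+a_i$. Hence, for some constant $\gamma$,
\[\Phi(a)=\gamma\prod_{i=1}^n(|a|+a_i).\]

We evaluate this at $a=(u+1,u,\dots,u)$. Adding $u$ to all $a_i$ adds $uK_X$ to $L_a$ and leaves $V(a)$ unchanged, so it multiplies $\Psi$ by $\exp(uK_X)$. At $(1,0,\dots,0)$ only the partitions $\alpha=(j)$ contribute. Put $h_j=s_{(j)}(x)$, so that $h_0=1$ and $h_2=K_X^2-c_2(X)$. With a new constant $\gamma'$ we obtain
\[\sum_{j=0}^n\frac{h_j.K_X^{n-j}}{(n-1+j)!\,(n-j)!}\,u^{n-j}=\gamma'\Big(u+\frac2{n+1}\Big)\Big(u+\frac1{n+1}\Big)^{n-1}.\]
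Dividing the coefficient of $u^{n-2}$ by that of $u^n$ gives
\[\frac{n-1}{n+1}\cdot\frac{h_2.K_X^{n-2}}{K_X^n}=\frac{(n-1)(n+2)}{2(n+1)^2}.\]
This says $2(n+1)c_2(X).K_X^{n-2}=nK_X^n$. By \rf{Yau}, $X$ is a ball quotient.
\end{proof}

\section{Abelian group schemes}

Let $f:\sA\lra S$ be an abelian group scheme of relative dimension $g>0$, where $\sA$ and $S$ are projective manifolds. Put $E=f_*\Omega^1_{\sA/S}$. A polarization identifies $R^1f_*\sO_\sA$ with $E^*$. The connecting map of
\begin{equation}\label{Cot}
0\lra f^*\Omega^1_S\lra\Omega^1_\sA\lra f^*E\lra0
\end{equation}
is the Kodaira--Spencer map $E\lra E^*\otimes\Omega^1_S$. The following lemma is a form of the Arakelov inequality of Viehweg and Zuo \cite{VZ}. We need it on every curve, so we give the proof.

\begin{lemma}\label{Arak}
Let $G\lra\Omega^1_S$ be a map of bundles such that the Kodaira--Spencer map factors through $\theta: E\lra E^*\otimes G$. Let $\nu: C\lra S$ be a curve and $\ell\ge\max\{0,\mu_{\max}(\nu^*G)\}$. Then $2\mu(\nu^*E)\le\ell$. If equality holds, $\nu^*E$ is semistable.
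\end{lemma}

\begin{proof}
We work on $C$ and omit $\nu^*$. The bundle $E\oplus E^*$ is the Higgs bundle of a polarized variation of Hodge structure. So every subbundle invariant under the Higgs field has degree $\le0$ (\cite{Sim}).

For a bundle $U$ let $U^{\ge x}$ be the part of its Harder--Narasimhan filtration with slopes $\ge x$. All slopes of $\big(E^*/(E^*)^{\ge x-\ell}\big)\otimes G$ are $<x$. Hence $\theta$ maps $E^{\ge x}$ into $(E^*)^{\ge x-\ell}\otimes G$, and $E^{\ge x}\oplus(E^*)^{\ge x-\ell}$ is invariant. If $\mu_1,\dots,\mu_g$ are the slopes of $E$, this gives
\[\sum_{\mu_i\ge x}\mu_i-\sum_{\ell-\mu_i\ge x}\mu_i\le0\qquad\mbox{for all }x\in\KR.\]
Integrate over $x$. With $\mu=\mu(E)$ the result is
\[0\ge\sum_i\mu_i(2\mu_i-\ell)=2\sum_i(\mu_i-\mu)^2+g\mu(2\mu-\ell).\]
Since $\ell\ge0$, both claims follow.
\end{proof}

Under $(*)_t$ we do not know in advance that $\Omega^1_X$ is nef, so H\"oring's theorem in \rf{Abund} does not apply. The following weaker structure result is enough.

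\begin{proposition}\label{Cover}
Let $K_X$ be semiample with $0<d=\kappa(X)<n$, and let $T_X\tw{tK_X}$ be nef for some $t$. Then there are an abelian group scheme $f:\sA\lra S$ with $\dim S=d$ and $g=n-d$, a morphism $s: S\lra X$ with $s^*K_X$ nef and big, and an exact sequence of bundles
\[0\lra G\lra s^*\Omega^1_X\lra E\lra0.\]
Moreover there is a generically injective map $G\lra\Omega^1_S$ such that the Kodaira--Spencer map factors through $E^*\otimes G$.
\end{proposition}

\begin{proof}
Let $\varphi: X\lra Y$ be the Iitaka fibration. On a curve in a fiber, $T_X$ is nef of degree zero. So $T_X$ and $\Omega^1_X$ are nef on all fibers, and no fiber contains a rational curve. A general fiber has trivial normal bundle. Its Chern classes therefore vanish, and it is almost abelian by \rf{Yau}.

The geometric generic fiber is isomorphic, as a scheme, to a very general fiber. Hence it has a finite \'etale cover by an abelian variety. After an isogeny this variety carries a principal polarization, and we choose a level $3$ structure. All this is defined over a finite extension of $\KC(Y)$. We obtain a projective manifold $S$, a generically finite surjection $S\lra Y$, a dense open $S^0\subset S$, a principally polarized abelian group scheme $\sA^0\lra S^0$ with level structure, and a finite \'etale cover $\sA^0\lra X\times_YS^0$. After blowing up $S$, the classifying map to the fine moduli space $A_{g,3}$ extends to a morphism from $S$ to a projective compactification.

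\emph{Step 1. $S$ maps into $A_{g,3}$.} Suppose that a point of $S$ maps to the boundary. Choose an arc $\Spec\KC[[z]]\lra S$ centered at this point whose generic point maps to $S^0$. Let $A$ be the induced abelian variety over $\KC((z))$. It has good reduction over none of the rings $R_m=\KC[[z^{1/m}]]$, for otherwise the polarization and the level structure would extend as well.

Let $\sN_m$ be its N\'eron model over $R_m$ \cite{BLR}. The special fiber of $\sN_m$ is an algebraic group of dimension $g$ which is not proper. By Chevalley's theorem it is covered by rational curves. By \rf{Mori} the map $A\lra X$ extends to $\sN_m$. The extension sends the special fiber into a fiber of $\varphi$, so it contracts those curves. Thus the image $X_m$ of the special fiber has dimension $<g$.

Let $X'$ be the closure of the generic fiber in $X\times_Y\Spec\KC[[z]]$. It is flat and projective over $\KC[[z]]$, so its special fiber $X_0'$ has dimension $g$. Each closed point of $X'_0$ is the specialization of a point of the generic fiber over $\overline{\KC((z))}=\bigcup_m\KC((z^{1/m}))$. Such a point lifts to $A$ and then extends to a section of some $\sN_m$. So the countably many sets $X_m$ cover $X'_0(\KC)$. This is impossible for dimension reasons.

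\emph{Step 2. The map to $X$.} By Step 1, $\sA^0$ extends to an abelian group scheme $f:\sA\lra S$. By \rf{Mori} the map $\sA^0\lra X$ extends to a morphism $h:\sA\lra X$ over $Y$. Let $H$ be ample on $X$. Then $h^*H$ is nef and has the same positive degree on every fiber $\sA_b$. Since $\sA_b$ is abelian, $h^*H$ is ample on it. So $h|_{\sA_b}$ is finite, hence generically immersive.

Every nonzero vector field on $\sA_b$ thus gives a nonzero section of $h^*T_X|_{\sA_b}$. By \rf{Nef} this section has no zeros. Dually we get an exact sequence of bundles
\begin{equation}\label{Ker}
0\lra\sG\lra h^*\Omega^1_X\lra f^*E\lra0
\end{equation}
with $\sG$ of rank $d$. It maps to \rf{Cot}, by the identity on $f^*E$.

\emph{Step 3. Descent.} Along a general fiber $h$ is \'etale, so there $\sG\lra f^*\Omega^1_S$ is an isomorphism. By semicontinuity $h^0(\sA_b,\sG)\ge d$ for all $b$. The dual of $\sG|_{\sA_b}$ is a quotient of $h^*T_X|_{\sA_b}$, hence nef. So its nonzero sections have no zeros, and $\sG|_{\sA_b}$ is trivial.

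Therefore $\sG=f^*G$ for a bundle $G$ on $S$, and we get a generically injective map $G\lra\Omega^1_S$. The connecting map of \rf{Ker} lifts the Kodaira--Spencer map to $E^*\otimes G$. Finally let $s$ be the restriction of $h$ to the zero section, and restrict \rf{Ker} to it. As $s^*K_X$ is the pull back of an ample class on $Y$, it is nef and big.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of \rf{Gap}]
Enlarging $t$, we may assume it is positive and rational. By \rf{RatCurve}, $K_X$ and $T_X\tw{tK_X}$ are nef, and it suffices to show $K_X\equiv0$. Suppose not. By \rf{Abund}, $K_X$ is semiample with $d=\kappa(X)>0$.

If $d<n$, take $S$, $s$, $G$ and $E$ from \rf{Cover}. If $d=n$, take $S=X$, $s=\mathrm{id}$, $G=\Omega^1_X$ and $E=0$. Put $D=t\,s^*K_X$, which is nef. Since $G^*$ is a quotient of $s^*T_X$, the twisted bundle $G^*\tw D$ is nef. Apply \rf{Arak} to every curve in $S$ with $\ell=\deg\nu^*D$. It shows that $(n-d)D-2\det E$ is nef; for $d=n$ this class is zero. As $\det G=s^*K_X-\det E$, the class
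\[2\det G-(d+1)D=\big(2-(n+1)t\big)s^*K_X+\big((n-d)D-2\det E\big)\]
is nef and big. This contradicts \rf{Cor} (2).
\end{proof}

\begin{proof}[Proof of \rf{Main}]
The last assertion follows from \rf{Gap} and \rf{lt}. By \rf{Ex}, (2) implies (1).

Let $X\not\simeq\PN_n$ be $2$--pinched. Then $\Omega^1_X$ is nef by \rf{RatCurve}. By \rf{Abund} we may pass to a finite \'etale cover and assume that $f: X\lra Y$ is an abelian group scheme with $K_Y$ ample. Let $d=\dim Y$. If $d=0$, then $X$ is abelian. If $d=n$, then $X$ is a ball quotient by \rf{Ball}.

Let $0<d<n$. Put $E=f_*\Omega^1_{X/Y}$ and $D=\frac2{n-d}\det E$, and identify $Y$ with the zero section. For a curve $\nu: C\lra Y$, the sequence \rf{Cot} and the pinching give
\[\mu_{\max}(\nu^*\Omega^1_Y)\le\mu_{\max}(\nu^*\Omega^1_X)\le2\mu_{\min}(\nu^*\Omega^1_X)\le2\mu(\nu^*E)=\deg\nu^*D.\]
So $T_Y\tw D$ is nef, and hence $dD-K_Y$ is nef.

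Let $C\subset Y$ be a general complete intersection curve as in \rf{Yau}. Then $\Omega^1_Y|_C$ is semistable, and \rf{Arak} with $G=\Omega^1_Y$ gives $D.C\le\frac1dK_Y.C$. A nef class of degree $\le0$ on a complete intersection of ample divisors is numerically trivial. Hence $dD\equiv K_Y$ and
\[2K_Y-(d+1)D\equiv\frac{d-1}dK_Y.\]
By \rf{Cor} (2) this class is not ample. So $d=1$, and $D\equiv K_Y$ is the equality $2\deg E=(n-1)\deg K_Y$.
\end{proof}

The hypothesis of \cite{JR} says that $\Omega^1_X\otimes T_X$ is nef. In the same terms our result reads:

\begin{corollary}
Let $X$ be a projective manifold of dimension $n\ge2$.
\begin{enumerate}
\item For integers $0<q\le p<2q$, the bundle $S^p\Omega^1_X\otimes S^qT_X$ is nef if and only if $X$ is almost abelian.
\item $S^2\Omega^1_X\otimes T_X$ is nef if and only if $X\not\simeq\PN_n$ is one of the manifolds in \rf{Main} (2).
\end{enumerate}
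\end{corollary}

\begin{proof}
By \rf{Nef}, $S^p\Omega^1_X\otimes S^qT_X$ is nef if and only if $p\,\mu_{\min}(\nu^*\Omega^1_X)\ge q\,\mu_{\max}(\nu^*\Omega^1_X)$ for all $\nu$. For $p=q$ this says that $X$ is $1$--pinched. For $p>q$ it says that $\Omega^1_X$ is nef and $X$ is $\frac pq$--pinched. Now use \rf{Main} and \rf{Ex}.
\end{proof}

\begin{remark}\label{Simp}
For $\lambda<\frac n{n-1}$ the last assertion of \rf{Main} does not need abundance in any dimension. Let $X$ be $\lambda$--pinched, with $\lambda$ rational. Then $K_X$ is nef, and so is $\Omega^1_X\tw{-cK_X}$ for $c=\frac1{1+(n-1)\lambda}>\frac1{n+1}$. Suppose $K_X\not\equiv0$ and let $H$ be ample.

Give $\Omega^1_X\oplus\sO_X$ its tautological Higgs field. Every proper torsion free Higgs quotient is a quotient of $\Omega^1_X$, so it has slope at least $cK_X.H^{n-1}$. Hence this Higgs bundle is stable, and
\[\big(2(n+1)c_2(X)-nK_X^2\big).H^{n-2}\ge0\]
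by \cite{Sim}. The second Segre class of the nef bundle $\Omega^1_X\tw{-\frac{K_X}{n+1}}$ is $\frac n{2(n+1)}K_X^2-c_2(X)$, which gives the opposite inequality. By \cite{Sim}, 9.8, $X$ is a ball quotient. Then $K_X$ is ample, and \rf{Cor} (2) excludes this as in the proof of \rf{Gap}. So $K_X\equiv0$ and $X$ is almost abelian.
\end{remark}

\begin{thebibliography}{HLWY}

\bibitem[Bis]{Bis} I. Biswas, \emph{Semistability and restrictions of tangent bundle to curves}, Geom. Dedicata 142 (2009).

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bog]{Bog} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979).

\bibitem[DB]{DB} Ph. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).

\bibitem[DPS]{DPS} J.-P. Demailly, Th. Peternell, M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

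\bibitem[Dr]{Dr} S. Druel, \emph{Transversely projectively flat foliations}, arXiv:2609.06642.

\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[FP]{FP} W. Fulton, P. Pragacz, \emph{Schubert varieties and degeneracy loci}, Lecture Notes in Math. 1689, Springer, 1998.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus, Th. Peternell, \emph{Projectively flat klt varieties}, J. \'Ec. polytech. Math. 8 (2021).

\bibitem[GLL]{GLL} O. Gabber, Q. Liu, D. Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015).

\bibitem[HLWY]{HLWY} C. Huang, K. Liu, X. Wan, X. Yang, \emph{Logarithmic vanishing theorems on compact K\"ahler manifolds I}, arXiv:1611.07671.

\bibitem[H\"o]{Ho} A. H\"oring, \emph{Manifolds with nef cotangent bundle}, Asian J. Math. 17 (2013).

\bibitem[JR1]{JR} P. Jahnke, I. Radloff, \emph{Semistability of restricted tangent bundles and a question of I. Biswas}, Internat. J. Math. 24 (2013); arXiv:1106.1300.

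\bibitem[JR2]{JR2} P. Jahnke, I. Radloff, \emph{Projective uniformization, extremal Chern classes and quaternionic Shimura curves}, Math. Ann. 363 (2015); arXiv:1404.2848.

\bibitem[Kob]{Kob} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, \emph{Holomorphic projective structures on compact complex surfaces}, Math. Ann. 249 (1980).

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LSY]{LSY} K. Liu, X. Sun, X. Yang, \emph{Positivity and vanishing theorems for ample vector bundles}, J. Algebraic Geom. 22 (2013); arXiv:1006.1465.

\bibitem[Miy]{Miy} Y. Miyaoka, \emph{On the Chern numbers of surfaces of general type}, Invent. Math. 42 (1977).

\bibitem[Mo]{Mo} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).

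\bibitem[MP]{MP} Y. Miyaoka, Th. Peternell, \emph{Geometry of higher dimensional algebraic varieties}, Birkh\"auser, 1997.

\bibitem[NV]{NV} \emph{A numerical vanishing theorem for nef vector bundles}, arXiv:2612.28740.

\bibitem[OAI]{OAI} OpenAI, \emph{Log abundance in characteristic zero}, preprint, 24 September 2026, github.com/openai/math.

\bibitem[PS]{PS} C. Peters, J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Sim]{Sim} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).

\bibitem[VZ]{VZ} E. Viehweg, K. Zuo, \emph{Arakelov inequalities and the uniformization of certain rigid Shimura varieties}, J. Differential Geom. 77 (2007).

\bibitem[Wu]{Wu} X. Wu, \emph{On the Nakano vanishing theorem}, arXiv:2011.13653.

\bibitem[Yau]{Yau} S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977).

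\end{thebibliography}

\end{document}
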